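\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\oF}{\overline F}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\od}{\overline\delta}

\begin{document}

\title{A Short Proof of the Wilks Theorem for Empirical Likelihood with Right Censored Lifetime Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Liang, Shen \& Yang showed that when the empirical likelihood (EL) for a functional of a right censored lifetime is built from estimated influence functions, $-2\log$(EL ratio) has a standard $\chi^2_1$ limit under a single second moment condition. This paper gives a short, self-contained proof of their theorem. The estimated influence functions differ from the inverse probability weighted observations by a combination of orthogonal contrasts, so their sum of squares is given by an exact Pythagorean identity. With this identity, Fatou's lemma turns their convergence in probability into mean square convergence. One moment bound for the Kaplan-Meier weights supplies the rest, including asymptotic normality. The time axis is never split into a body and a tail, and no limit theorem for the Kaplan-Meier estimator is assumed.
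\end{abstract}

\noindent{\it AMS subject classifications}. Primary 62N02; Secondary 62G20.

\section{Introduction}

Consider a lifetime $Y\ge0$ and an independent censoring time $C\ge 0$, with continuous and unknown distribution functions $F$ and $G$. The data are $n$ independent copies $(Z_i,\delta_i)$ of $Z=\min(Y,C)$ and $\delta=I[Y\le C]$. A confidence interval is wanted for the solution $\theta_0$ of $\E\,g(Y,\theta)=0$. Writing $\xi(x)=g(x,\theta)$, one estimates $\mu=\int\xi\,\rd F$ by
\[
\mu_n=\int\xi\,\rd F_n,
\]
where $F_n$ is the Kaplan-Meier (KM) estimator. Yang (1994), Stute (1995) and Akritas (2000) proved central limit theorems for $\mu_n$. The natural moment condition is
\begin{equation}\label{mom}
\int_0^\infty\frac{\xi^2(s)}{\oG(s)}\,\rd F(s)<\infty,\qquad \oG=1-G.
\end{equation}

For complete data, the EL method of Owen (1988) gives intervals calibrated by the $\chi_1^2$ distribution. For censored data, Wang \& Jing (2001) and Qin \& Zhao (2007) applied the method to inverse probability weighted observations and obtained a $\chi^2_1$ limit with an unknown scale factor. He, Liang, Shen \& Yang (2012, 2016), abbreviated HLSY below, applied it to estimates $W_{ni}$ of the influence functions of $\mu_n$. Their main result is that the scale factor then disappears, with no moment or support condition beyond \eqref{mom}. It is Theorem 4.2 of their 2012 version, to which our references are made, and also Theorem \ref{main} here.

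The difficulty of the theorem lies near the upper end of the support of $Z$, where the denominators in $W_{ni}$ tend to zero. The proof of HLSY draws on the central limit theorem of Yang (1994), a truncated i.i.d.\ representation of He \& Huang (2003), a ratio bound of Zhou (1992) and the strong law of Stute \& Wang (1993). It then treats each of the three terms of $W_{ni}$ separately below and above a cut point, and uses a second, rescaled array to show that the Lagrange multiplier exists. The martingale approach of Akritas (2000) gives another route to the asymptotic normality of $\mu_n$, but the sum of squares of the $W_{ni}$ remains to be handled. In recent work on the analogous problem under left truncation, Xiong (2026) also takes a central limit theorem as given, and controls two tails by a discrete Hardy inequality and a Schur bound.

The present proof needs neither these results nor a cut point. Its main observation is an exact formula for $\sum_iW_{ni}^2$, which is the sample version of the formula for the asymptotic variance. The formula shows that the second moment of $W_{ni}$ cannot exceed, in the limit, that of the true influence function. Fatou's lemma then disposes of the tail. From survival analysis we use only the definition of the KM estimator and the variance formula for counting process martingales.

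Section 2 fixes the notation and the standard facts used. Section 3 derives the asymptotic linearity of $\mu_n$. Section 4 contains the sum of squares identity and the main theorem. The three lemmas are proved in the Appendix. The intervals are exactly those of HLSY, whose paper reports simulations.

\section{Preliminaries, Assumptions and Examples}

Let $H$ be the distribution function of $Z$, let $b_H=\sup\{x:H(x)<1\}$, and put $H^k(x)=P(Z\le x,\delta=k)$ for $k=0,1$. The empirical versions are $H_n$ and $H_n^k$. A bar denotes one minus a quantity, so that $\oH=\oF\,\oG$ and $\od=1-\delta$. The symbol $\int_a^b$ means $\int_{(a,b]}$. On $[0,b_H)$ the cumulative hazards $\Lambda^1=-\log\oF$ and $\Lambda^0=-\log\oG$ satisfy $\rd H^k=\oH\,\rd\Lambda^k$.

With probability one the $Z_i$ are distinct and lie in $(0,b_H)$, and we work on this event. The KM estimators are given by
\[
\oF_n(x)=\prod_{Z_j\le x}\Big(1-\frac{\delta_j}{r_j}\Big),\qquad
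\oG_n(x)=\prod_{Z_j\le x}\Big(1-\frac{\od_j}{r_j}\Big),
\]
where $r_j=n\oH_n(Z_j-)$ is the number at risk at $Z_j$. Put $\tau=\max_iZ_i$. Directly from these products,
\begin{equation}\label{km}
\oF_n\oG_n=\oH_n,\qquad \rd F_n(s)=\frac{\rd H_n^1(s)}{\oG_n(s-)}\quad(s\le\tau).
\end{equation}

Condition \eqref{mom} is assumed throughout, with $0/0=0$. It forces $\xi=0$ $F$-a.e.\ on $[b_H,\infty)$. Define the true and the estimated weighted observations
\[
u_i=\frac{\delta_i\xi(Z_i)}{\oG(Z_i)},\qquad a_i=\frac{\delta_i\xi(Z_i)}{\oG_n(Z_i-)}=u_iK_n(Z_i),
\]
where $K_n(s)=\oG(s)/\oG_n(s-)$ for $s\le\tau$, and $K_n(s)=0$ for $s>\tau$. Then \eqref{mom} says that $\E\,u_1^2<\infty$, and
\begin{equation}\label{psi}
\begin{aligned}
\psi(s)&=\int_{x\ge s}\xi(x)\,\rd F(x)=\E\,u_1I[Z_1\ge s],\\
\psi_n(s)&=\int_{x\ge s}\xi(x)\,\rd F_n(x)=\frac1n\sum_{i=1}^na_iI[Z_i\ge s].
\end{aligned}
\end{equation}
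In particular $\mu=\psi(0)$ and $\mu_n=\psi_n(0)$.

Two standard facts will be used.

\medskip\noindent
(A) For $k=0,1$, the process
\[
M_n^k(t)=nH_n^k(t)-\int_0^tn\oH_n(s-)\,\rd\Lambda^k(s)
\]
is a martingale in the filtration generated by the data up to time $t$. If $h$ is predictable and $\E\int h^2\,\rd H_n^k<\infty$, then $\int h\,\rd M_n^k$ has mean zero and variance $n\,\E\int h^2\,\rd H^k_n$. See Andersen, Borgan, Gill \& Keiding (1993, Chapters II and III).

\medskip\noindent
(B) If $X_1,X_2,\dots$ are i.i.d.\ and square integrable, and $n^{-1}\sum_i\E(X_{ni}-X_i)^2\to0$, then
\[
\frac1n\sum_{i=1}^nX_{ni}^2=\E X_1^2+o_p(1),\qquad \max_{i\le n}|X_{ni}|=o_p(\sqrt n).
\]
Indeed, both statements hold for the $X_i$, by the law of large numbers and because $nP(|X_1|>\varepsilon\sqrt n)\to0$. They pass to the $X_{ni}$ since the two vectors are at Euclidean distance $o_p(\sqrt n)$.

\medskip\noindent{\bf Examples.} The choices $g(x,\theta)=x-\theta$, $(x-t_0-\theta)I[x\ge t_0]$ and $I[x\le\theta]-p$ give the mean, the mean residual life at $t_0$ and the $p$th quantile. No regularity of $g$ is needed beyond Borel measurability in $x$.

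\section{Influence function of $\mu_n$}

In this section $\theta$ is fixed and $\mu$ need not be zero. On $[0,b_H)$ put
\[
m=\frac{\psi}{\oH},\qquad \phi=\frac{\xi}{\oG}-m .
\]
The function $m$ is continuous and locally of bounded variation, with $m(0)=\mu$. Since $\rd\psi=-\xi\,\rd F$, the product rule gives
\begin{equation}\label{dm}
\rd m=m\,\rd\Lambda^0-\phi\,\rd\Lambda^1,\qquad\text{equivalently}\qquad
\rd(\oG m)=-\oG\phi\,\rd\Lambda^1.
\end{equation}
The uncentered influence functions, as in (4.1) of HLSY, are the i.i.d.\ variables
\begin{equation}\label{W}
W_i=u_i+\od_i\,m(Z_i)-\int_0^{Z_i}\frac{m(s)}{\oH(s)}\,\rd H^0(s).
\end{equation}

\begin{lem}\label{pop}
We have $\sum_{i=1}^n(W_i-\mu)=\int\phi\,\rd M_n^1$. Moreover $\E W_1=\mu$, $\Var(W_1)=\sigma^2:=\int\phi^2\,\rd H^1<\infty$, and
\begin{equation}\label{pyth}
\E W_1^2+\E\,\od_1m^2(Z_1)=\E\,u_1^2 .
\end{equation}
If $\mu=0$ and $P(\xi(Y)\ne0)>0$, then $\sigma^2>0$.
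\end{lem}

The next lemma is the only estimate of the KM weights that we need.

\begin{lem}\label{wt}
If $f_i=f(Z_i,\delta_i)$ is square integrable, then
\[
\E\,f_1^2\,(K_n(Z_1)-1)^2\to0\qquad\text{as }n\to\infty .
\]
\end{lem}

Both lemmas are proved in the Appendix.

\begin{rem}
The identities in Lemma \ref{pop} are known; see Robins \& Rotnitzky (1992) and Remark 3.1 of HLSY. The map $\xi\mapsto\oG\phi=\xi-\psi/\oF$ is the operator of Ritov \& Wellner (1988) and Efron \& Johnstone (1990). Lemma \ref{wt} has precedents in the first moment inequality of Mauro (1985) and in Yang (1992), where moments of the ratio of a survival function to its KM estimator are bounded by factoring out a martingale.
\end{rem}

The following is Theorem 3.1 of HLSY. We start from a martingale representation of the kind used by Gill (1983) and Akritas (2000), and Lemma \ref{wt} controls both remainder terms at once.

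\begin{thm}\label{lin}
Under \eqref{mom}, $\ n\mu_n=\sum_{i=1}^nW_i+o_p(\sqrt n)$.
\end{thm}

\begin{proof}
Integrate the product of $\oF_n$ and $\oG m$ by parts over $(0,\tau]$. By \eqref{dm} and $\oG m=\xi-\oG\phi$,
\[
\oF_n(\tau)\oG(\tau)m(\tau)-\mu
=-\mu_n+\int_0^\tau\oG(s)\phi(s)\,\big[\rd F_n(s)-\oF_n(s-)\,\rd\Lambda^1(s)\big].
\]
By \eqref{km}, the bracket equals $\rd M_n^1(s)/(n\oG_n(s-))$. Also $n\oF_n(\tau)=\od_j/\oG_n(\tau-)$, where $j$ is the index with $Z_j=\tau$. Multiplying by $n$ and using Lemma \ref{pop}, we get
\[
n\mu_n-\sum_{i=1}^nW_i=\int(K_n-1)\phi\,\rd M_n^1-\od_j\,m(Z_j)K_n(Z_j).
\]
The process $K_n$ is adapted and left continuous, hence predictable. By (A), the integral has second moment
\[
n\,\E\,\delta_1\phi^2(Z_1)(K_n(Z_1)-1)^2,
\]
which is $o(n)$ by Lemma \ref{wt} with $f_i=\delta_i\phi(Z_i)$. The last term is at most $\max_i|f_iK_n(Z_i)|$ in absolute value, now with $f_i=\od_im(Z_i)$, and this is $o_p(\sqrt n)$ by Lemma \ref{wt} and (B). Both choices of $f_i$ are square integrable by Lemma \ref{pop}.
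\end{proof}

\section{Empirical Likelihood Ratios and Confidence Intervals for $\theta$}

Put $m_n(s)=\psi_n(s)/\oH_n(s-)$ and $c_i=\od_i\,m_n(Z_i)$. The estimated influence functions, as in (4.4) of HLSY, are
\begin{equation}\label{Wn}
W_{ni}=a_i+c_i-\int_0^{Z_i}\frac{m_n(s)}{\oH_n(s-)}\,\rd H_n^0(s).
\end{equation}
The first identity below was noted by HLSY. The second, a sample version of \eqref{pyth}, is the key to our proof.

\begin{thm}\label{exact}
For every sample without ties,
\begin{equation}\label{sums}
\sum_{i=1}^nW_{ni}=n\mu_n,\qquad
\sum_{i=1}^nW_{ni}^2+\sum_{i=1}^n\Big(1+\frac1{r_i}\Big)c_i^2=\sum_{i=1}^na_i^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $a=(a_i)$, and let $h_j\in\mathbb R^n$ have coordinates
\[
h_j(i)=I[i=j]-\frac{I[Z_i\ge Z_j]}{r_j}.
\]
Then \eqref{Wn} says that the vector $(W_{ni})$ equals $a+\sum_jc_jh_j$. The coordinates of each $h_j$ sum to zero, which gives the first identity.

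If $Z_j<Z_k$, then $h_j$ is constant on the support of $h_k$, so the $h_j$ are orthogonal. Also $\|h_j\|^2=1-1/r_j$. By \eqref{psi}, $\langle a,h_j\rangle=a_j-m_n(Z_j)$. Since $a_j=0$ whenever $c_j\ne0$, it follows that $c_j\langle a,h_j\rangle=-c_j^2$. Hence
\[
\sum_iW_{ni}^2=\|a\|^2-2\sum_jc_j^2+\sum_j\Big(1-\frac1{r_j}\Big)c_j^2 .\qedhere
\]
\end{proof}

With $\xi(x)=g(x,\theta)$ in \eqref{Wn}, the EL ratio is
\begin{equation}\label{R}
R(\theta)=\sup\Big\{\prod_{i=1}^nnp_i\ \Big|\ p_i\ge0,\ \sum_{i=1}^np_i=1,\ \sum_{i=1}^np_iW_{ni}=0\Big\},
\end{equation}
and $R(\theta)=0$ if the constraints cannot be met.

\begin{thm}[He, Liang, Shen \& Yang]\label{main}
Let $F$ and $G$ be continuous and let $\E\,g(Y,\theta_0)=0$. Suppose that $\xi(x)=g(x,\theta_0)$ satisfies \eqref{mom} and is not $F$-a.e.\ zero. Then $-2\log R(\theta_0)\to\chi_1^2$ in distribution as $n\to\infty$.
\end{thm}

The case $\xi=0$ $F$-a.e.\ has to be excluded, because then $R(\theta_0)=1$ almost surely. HLSY exclude it tacitly when they use $P(W_1>0)>0$. Their assumption that $\theta_0$ is the only solution is not needed.

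It follows that $\{\theta:-2\log R(\theta)\le q_{1-\alpha}\}$, with $q_{1-\alpha}$ the $1-\alpha$ quantile of $\chi^2_1$, covers $\theta_0$ with probability tending to $1-\alpha$.

The proof uses one more lemma, which is deduced in the Appendix from \eqref{pyth}, \eqref{sums} and Fatou's lemma.

\begin{lem}\label{ms}
Under \eqref{mom}, $\ \E(W_{n1}-W_1)^2\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\mu=0$, and $\sigma^2>0$ by Lemma \ref{pop}. Put $x_i=W_{ni}/\sqrt n$ and $S=\sum_ix_i$. Theorems \ref{lin} and \ref{exact} and the ordinary central limit theorem give $S\to N(0,\sigma^2)$ in distribution. Lemma \ref{ms}, symmetry in $i$ and (B) give
\[
\sum_ix_i^2=\sigma^2+o_p(1),\qquad\max_i|x_i|=o_p(1).
\]

It remains to carry out the expansion of Owen (1988). Let $\lambda_0=S/\sigma^2=O_p(1)$ and $J=[\lambda_0-1,\lambda_0+1]$. Then $\sup_{\lambda\in J}\max_i|\lambda x_i|=o_p(1)$. Since $|\log(1+y)-y+y^2/2|\le|y|^3$ for $|y|\le1/2$, we have, uniformly on $J$,
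\[
D(\lambda):=2\sum_i\log(1+\lambda x_i)=\frac{S^2}{\sigma^2}-\sigma^2(\lambda-\lambda_0)^2+o_p(1).
\]
So $\max_JD=S^2/\sigma^2+o_p(1)$, and with probability tending to one the maximum is attained at an interior point $\hat\lambda$. The equation $D'(\hat\lambda)=0$ shows that $\hat p_i=[n(1+\hat\lambda x_i)]^{-1}$ satisfies the constraints in \eqref{R}. For any $(p_i)$ satisfying them, the arithmetic-geometric mean inequality gives
\[
\prod_inp_i(1+\hat\lambda x_i)\le\Big(\sum_ip_i(1+\hat\lambda x_i)\Big)^n=1,
\]
with equality at $(\hat p_i)$. On this event $-2\log R(\theta_0)=D(\hat\lambda)$. Therefore
\[
-2\log R(\theta_0)=S^2/\sigma^2+o_p(1)\to\chi_1^2\quad\text{in distribution}.\qedhere
\]
\end{proof}

\begin{rem}
Up to scale, the $h_j$ are the classical Helmert contrasts. Their orthogonality is a finite form of the Hilbert space structure behind Hardy's inequality; see Klaassen \& Wellner (2021) for its connections with survival analysis. We know of no earlier appearance of the second identity in \eqref{sums}. It shows that passing from the $a_i$ to the $W_{ni}$ preserves the sum and never increases the sum of squares. HLSY established this reduction for the population variances and observed it in simulations.
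\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{pop}]
By \eqref{dm}, the integral in \eqref{W} equals $m(Z_i)-\mu+\int_0^{Z_i}\phi\,\rd\Lambda^1$. Hence
\[
W_i-\mu=\delta_i\phi(Z_i)-\int_0^{Z_i}\phi\,\rd\Lambda^1,
\]
and summing over $i$ gives the first assertion. Again by \eqref{dm}, and since $\phi+m=\xi/\oG$,
\[
\rd(\oH m^2)=m^2\,\rd H^0-(2m\phi+m^2)\,\rd H^1
=m^2\,\rd H^0+\big(\phi^2-\xi^2/\oG^2\big)\,\rd H^1 .
\]
By \eqref{psi} and the Cauchy-Schwarz inequality, $\oH(t)m^2(t)\le\E\,u_1^2I[Z_1\ge t]$, which tends to zero as $t\uparrow b_H$. Integrating over $(0,t]$ and letting $t\uparrow b_H$, we obtain
\[
\mu^2+\int\phi^2\,\rd H^1+\int m^2\,\rd H^0=\E\,u_1^2 .
\]
Thus $\sigma^2<\infty$. Fact (A) with $n=1$ gives the mean and variance of $W_1$, and \eqref{pyth} follows.

Finally, if $\mu=\sigma^2=0$, then $\phi=0$ $F$-a.e.\ on $[0,b_H)$. So $\oG m\equiv0$ by \eqref{dm}, and $\xi=\oG(\phi+m)=0$ $F$-a.e.
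\end{proof}

\begin{proof}[Proof of Lemma \ref{wt}]
Condition on $(Z_1,\delta_1)$, with $Z_1=t<b_H$. Among the other $n-1$ observations, let $N(s)$ be the number censored by time $s$, and let $r(s)$ be the number at risk at $s$. At each of their censoring times before $t$ the full risk set has $r+1$ members, so almost surely
\[
K_n(t)=\oG(t)\prod_{v\le t}\Big(1+\frac1{r(v)}\Big).
\]
Here and below $v$ runs over the jump times of $N$. The logarithm of the product is $\int_0^t\rd N/r+O(n/r(t)^2)$. By the Glivenko-Cantelli theorem and the strong law, this tends almost surely to $\int_0^t\rd H^0/\oH=-\log\oG(t)$. Hence $K_n(t)\to1$ almost surely.

For a moment bound, put
\[
L(s)=\oG^3(s)\prod_{v\le s}\Big(1+\frac3{r(v)}\Big).
\]
Then $L(0)=1$, and on $(0,t]$
\[
\rd L=3L(s-)\Big(\frac{\rd N}{r}-\rd\Lambda^0\Big)
\le3L(s-)\frac{I[r>0]}{r}\,\big(\rd N-r\,\rd\Lambda^0\big).
\]
The coefficient on the right is predictable and bounded for fixed $n$. Fact (A), applied to these $n-1$ observations, gives $\E L(t)\le1$. Now $(1+y)^3\le(1+3y)(1+3y^2)$ for $y\ge0$, and the $r(v)$ are distinct positive integers. Therefore
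\[
K_n^3(t)\le L(t)\prod_{k\ge1}\Big(1+\frac3{k^2}\Big)\le e^5L(t),
\]
so that $\E[K_n^3(Z_1)\mid Z_1,\delta_1]\le e^5$.

Under the finite measure $f_1^2\,\rd P$, the sequence $K_n(Z_1)$ thus tends to $1$ almost everywhere and is bounded in $L^3$. Hence it tends to $1$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ms}]
Consider the random vectors
\[
X_n=(W_{n1},\,c_1),\qquad X=(W_1,\,\od_1m(Z_1)).
\]
We first check that $X_n\to X$ in probability. Lemma \ref{wt} with $f_i=u_i$ gives $\E(a_1-u_1)^2\to0$. By \eqref{psi},
\[
\sup_s|\psi_n(s)-\psi(s)|\le\frac1n\sum_i|a_i-u_i|
+\sup_s\Big|\frac1n\sum_iu_iI[Z_i\ge s]-\psi(s)\Big|=o_p(1),
\]
where the last term is handled by the Glivenko-Cantelli argument for the positive and negative parts of $u_i$. Since $\oH(Z_1)>0$, it follows that $m_n\to m$ and $m_n/\oH_n(\cdot-)\to m/\oH$ uniformly on $[0,Z_1]$, in probability. So, with error $o_p(1)$, the integral in \eqref{Wn} for $i=1$ equals $\int_0^{Z_1}(m/\oH)\,\rd H_n^0$. By the strong law, conditionally on $Z_1$, this converges to the integral in \eqref{W}. Thus $X_n\to X$ in probability.

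By symmetry in $i$, \eqref{sums} and \eqref{pyth},
\[
\E\|X_n\|^2\le\E\,a_1^2\to\E\,u_1^2=\E\|X\|^2 .
\]
We conclude by the classical argument of F.~Riesz. The variables $2\|X_n\|^2+2\|X\|^2-\|X_n-X\|^2$ are nonnegative and tend to $4\|X\|^2$ in probability. Fatou's lemma gives
\[
4\,\E\|X\|^2\le4\,\E\|X\|^2-\limsup_{n\to\infty}\E\|X_n-X\|^2 ,
\]
and so $\E\|X_n-X\|^2\to0$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Akritas, M. G. (2000). The central limit theorem under censoring. {\it Bernoulli} {\bf 6}, 1109--1120.

Andersen, P. K., Borgan, \O., Gill, R. D. \& Keiding, N. (1993). {\it Statistical Models Based on Counting Processes}. Springer, New York.

Efron, B. \& Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. {\it Ann. Statist.} {\bf 18}, 38--62.

Gill, R. D. (1983). Large sample behaviour of the product-limit estimator on the whole line. {\it Ann. Statist.} {\bf 11}, 49--58.

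He, S. \& Huang, X. (2003). Central limit theorem of linear regression model under right censorship. {\it Sci. China Ser. A} {\bf 46}, 600--610.

He, S., Liang, W., Shen, J. \& Yang, G. (2012, 2016). Empirical likelihood for right censored lifetime data. arXiv:1203.5955; {\it J. Amer. Statist. Assoc.} {\bf 111}, 646--655.

Klaassen, C. A. J. \& Wellner, J. A. (2021). Hardy's inequality and its descendants. arXiv:2006.11818; {\it Electron. J. Probab.} {\bf 26}.

Mauro, D. (1985). A combinatoric approach to the Kaplan-Meier estimator. {\it Ann. Statist.} {\bf 13}, 142--149.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. {\it Biometrika} {\bf 75}, 237--249.

Qin, G. \& Zhao, Y. (2007). Empirical likelihood inference for the mean residual life under random censorship. {\it Statist. Probab. Lett.} {\bf 77}, 549--557.

Ritov, Y. \& Wellner, J. A. (1988). Censoring, martingales, and the Cox model. {\it Contemp. Math.} {\bf 80}, 191--219.

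Robins, J. M. \& Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In {\it AIDS Epidemiology: Methodological Issues}, 297--331. Birkh\"auser, Boston.

Stute, W. (1995). The central limit theorem under random censorship. {\it Ann. Statist.} {\bf 23}, 422--439.

Stute, W. \& Wang, J.-L. (1993). The strong law under random censorship. {\it Ann. Statist.} {\bf 21}, 1591--1607.

Wang, Q.-H. \& Jing, B.-Y. (2001). Empirical likelihood for a class of functionals of survival distribution with censored data. {\it Ann. Inst. Statist. Math.} {\bf 53}, 517--527.

Xiong, X. (2026). Influence-function empirical likelihood for the population mean under random left truncation. arXiv:2612.25835.

Yang, S. (1992). Some inequalities about the Kaplan-Meier estimator. {\it Ann. Statist.} {\bf 20}, 535--544.

Yang, S. (1994). A central limit theorem for functionals of the Kaplan-Meier estimator. {\it Statist. Probab. Lett.} {\bf 21}, 337--345.

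Zhou, M. (1992). Asymptotic normality of the ``synthetic data'' regression estimator for censored survival data. {\it Ann. Statist.} {\bf 20}, 1002--1021.
\par}

\end{document}
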